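# Provable Identification of Weakly Chaotic, Strongly Chaotic, Resonant and Non-resonant Orbits in the Generalized Kicked Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Xu and Zu sorted the orbits of the generalized kicked rotator into four types with a convolutional network, reporting over 99% agreement with heuristic labels. We give an explicit classifier that needs no training and whose correctness is proved. For every kick strength $K$ and every number of harmonics $M$, it gives almost every initial condition its true label once the orbit length $N$ is large enough. The orbits wrongly declared regular have area at most $\exp(-N^{1/30})$, at any distance from integrability. We also find how the non-resonant class depends on the parameters. Its area equals $\min\{1,(KM^3)^{-1}\}$ up to logarithms until the class disappears, at $K=M^{-2+o(1)}$.

## 1. Introduction

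In an area-preserving map, invariant circles, island chains and chaotic layers are mixed on every scale. A chaotic orbit may follow an invariant circle for a very long time before leaving it. It is therefore unclear how much a finite segment can reveal about the type of an orbit.

Many indicators are used in practice. The Lyapunov exponent detects exponential instability, and higher variational equations refine it [1, 2]. Weighted Birkhoff averages converge very fast on smooth Diophantine circles [3], and they can be combined with a numerical test for rational rotation numbers [4]. Such results describe how an indicator behaves on an orbit already known to be regular. They do not bound the area of the other orbits that imitate this behavior.

Neural networks have been trained to reproduce the output of such indicators [5, 6]. Hao, Xu and Zu [7] did this for four types of orbits in the generalized kicked rotator (GKR) of [8], the map of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ given by

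$$
f(x,y)=\bigl(x+y+g(x),\;y+g(x)\bigr),\qquad g(x)=K\sum_{j=1}^M\sin 2\pi jx. \tag{1}
$$

Their accuracy is measured at finitely many parameter pairs, against labels obtained from empirical thresholds. Moreover, as described in [7], each input image is colored according to its label. The reported figure thus gives no guarantee for an unlabeled orbit.

In this paper, we construct a classifier whose accuracy provably tends to 100% for all $K$ and $M$ (Theorem 1). Its main stage inspects three derivatives along one orbit and two close returns. The tolerances are only powers of $N$, yet the area of its false positives decays like a stretched exponential. The same test covers rotational circles and islands of every period.

We then study the whole parameter plane (Theorem 2). Non-resonant orbits stop being the majority near $K=M^{-3}$, but some survive in narrow bands until $K=M^{-2+o(1)}$. The golden circle is destroyed earlier than the last circle by a factor $M^{1-o(1)}$.

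The closest rigorous tools are the a posteriori KAM theorems [9, 10], which have been paired with weighted averages in [11]. They start from a parametrized approximate circle and a Diophantine frequency, and produce a true circle nearby. Our test needs no parametrization, frequency or period, and its conclusion concerns the initial condition itself. The proof uses commuting return maps, as in [12], and normalizes one of them to a translation, as in [13]. Nearly periodic orbits were used to construct invariant curves in [14], and the exponentially high density of tori near a given KAM torus is due to [15].

The exclusion of circles in Theorem 2 builds on converse KAM theory [16, 17]. Maps with a few harmonics were studied numerically in [18]. For $M=1$ and large $K$, orbits with positive exponent are now known to have positive area [19, 20]; we do not use this.

Section 2 presents the classifier and proves its correctness. Section 3 treats the dependence on the parameters, and Section 4 discusses the limits of the results. The classical theorems (A1)–(A4) that we quote are stated in Appendix A.

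## 2. Orbit classification

Write $z_j=(x_j,y_j)=f^j(z_0)$, and let $V$ be the primitive of $g$ with zero mean. For real $x$, let $\|x\|$ be the distance to $\mathbb Z$. A number $\omega$ is Diophantine of exponent $\beta$ if $\inf_{k\ge1}k^\beta\|k\omega\|>0$. The letters $c,C$ denote positive absolute constants.

A *KAM circle* is a $C^\infty$ embedding $\Gamma:\mathbb T\to\mathbb T^2$ such that $f^p\Gamma(\theta)=\Gamma(\theta+\omega)$ for some $p\ge1$ and Diophantine $\omega$, and on which the derivatives $Df^m$ are unbounded. The last condition says that the twist is nonzero. The Lyapunov exponent $\lambda=\lim m^{-1}\log\|Df^m\|$ exists almost everywhere.

As in [7], a level $\lambda_0$ separates the two kinds of chaos. We call an orbit

- *non-resonant* if it lies on a non-contractible KAM circle;
- *resonant* if it starts on a contractible KAM circle;
- *strongly chaotic* if $\lambda>\lambda_0$;
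- *weakly chaotic* otherwise.

The first two types are *regular*. Unions of KAM circles are projections of Borel sets, so all four classes are measurable.

**Theorem 1.** *Let $L=\exp\sqrt{\log N}$. Algorithm 1 below has the following properties.*

*(a) There is an absolute $N_0$ such that, for $N\ge N_0$ and all $K,M\le L$, the non-regular initial conditions labeled regular have area at most $\exp(-N^{1/30})$.*

*(b) Fix any $K>0$ and $M\ge1$. Let $\lambda_0>0$ be such that $\{\lambda=\lambda_0\}$ has zero area, which excludes at most countably many values. Then almost every initial condition receives its true label for all sufficiently large $N$.*

*(c) There is a sequence $\varepsilon_N\to0$, depending on $K$ and $M$, such that (b) holds for every $\lambda_0\ge0$ when Stage III uses the threshold $\lambda_0+\varepsilon_N$.*

### 2.1. Variational equations and returns

Let $e$ be a coordinate vector. Working with lifts to the plane, let $P_j(s)$ be the cubic Taylor polynomial at $0$ of the curve $s\mapsto f^j(z_0+se/N)$. Then $P_{j+1}$ is the cubic truncation of $f\circ P_j$.

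Put $u_j=P_j'(0)$ and $\nu_j=u_j^\perp/|u_j|^2$, so that $\det(u_j,\nu_j)=1$. Define the shear $t_j$ and its sums by

$$
Df(z_j)\nu_j=\nu_{j+1}+t_ju_{j+1},\qquad S_m=t_N+\dots+t_{N+m-1}.
$$

The test has three conditions. The first asks that the curves remain regular:

$$
|u_j|\ge L^{-1},\qquad |P_j^{(i)}(0)|\le L\qquad(i=1,2,3;\ N\le j\le2N). \tag{2}
$$

The second asks for two returns on opposite sides of $z_N$. There must be integers $1\le q<n$ with $N^{1/4}\le n\le N^{1/3}$, and reals $\sigma_q,\sigma_n$, such that

$$
\begin{gathered}
\frac1{Ln}\le|\sigma_q|\le\frac Ln,\qquad -2\le\frac{\sigma_n}{\sigma_q}\le0,\\
\operatorname{dist}_{\mathbb T^2}\bigl(P_{N+m}(s),P_N(s+\sigma_m)\bigr)\le\frac L{n^3}\quad\text{for }m\in\{q,n\},\ |s|\le\frac1n .
\end{gathered}\tag{3}
$$

The third asks for twist at these same times:

$$
|S_n|\ge n/L,\qquad 0\le S_q/S_n\le2. \tag{4}
$$

> **Algorithm 1.** *Input:* $K,M,z_0,N,\lambda_0$.
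>
> **Stage I.** Label the orbit regular if (2)–(4) hold for $e=(1,0)$ or for $e=(0,1)$.
>
> **Stage II.** Label a regular orbit non-resonant if $\partial x_j/\partial y_0>0$ for $1\le j\le N$, and resonant otherwise.
>
> **Stage III.** Label any other orbit strongly chaotic if $N^{-1}\log\|Df^N(z_0)\|>\lambda_0$, and weakly chaotic otherwise.

The cost is $O(N)$ evaluations of $g$ and its first three derivatives, together with $O(N^{2/3})$ systems of polynomial inequalities of bounded size.

### 2.2. The return maps

In this subsection and the next, $N$ is large, $K,M\le L$, and $z_0$ passes Stage I. Put

$$
W=n^{1/7},\qquad \alpha=S_q/S_n\in[0,2],\qquad b=-\sigma_n/\sigma_q\in[0,2].
$$

We write $A\lesssim B$ for $|A|\le L^CB$. Since $W\ge N^{1/28}$, every fixed power of $L$ is $W^{o(1)}$.

**Lemma 1.** *There is an analytic chart $(X,Y)$ centered at $z_N$, with constant Jacobian of modulus less than one, in which $f^q$ and $f^n$ become*

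$$
F=(X+1+\alpha Y,\;Y)+O(W^{-2}),\qquad G=(X-b+Y,\;Y)+O(W^{-2})
$$

*on the complex domain $|X|\le10W$, $|Y|\le1$.*

*Proof.* Let $\nu_j(s)=P_j'(s)^\perp/(P_j'(s)\cdot P_j'(s))$, and define

$$
\chi_j(s,r)=P_j(s)+\hat r\,\nu_j(s),\qquad r=\hat r+\tfrac12\hat r^2\det\bigl(\nu_j'(s),\nu_j(s)\bigr).
$$

The Jacobian with respect to $(s,\hat r)$ equals $\partial r/\partial\hat r$, so $\chi_j$ preserves area. By (2), it is biholomorphic on a ball of radius $L^{-C}$. There the derivatives of $\chi_j^{\pm1}$ and $f$ of any fixed order are $\lesssim1$.

Write $(s',r')=\chi_{j+1}^{-1}f\chi_j(s,r)$. On $r=0$ this map differs from $(s,0)$ by $\lesssim|s|^4$. Its determinant is one, so $\partial_rr'(s,0)-1\lesssim|s|^3$. Hence

$$
s'-s-t_jr\lesssim|s|^4+|sr|+|r|^2,\qquad r'-r\lesssim|s|^4+|s^3r|+|r|^2, \tag{5}
$$

and $t_j\lesssim1$.

Start at time $N$ from $s_0=\sigma_qX$, $r_0=\sigma_qY/S_n$. As long as $|r|\le2L^2n^{-2}$ and $|s|\le L^{C_1}W/n$, summing (5) over $m\le n$ steps gives

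$$
r_m-r_0\lesssim W^4n^{-3},\qquad s_m-s_0-S_mr_0\lesssim W^4n^{-2}.
$$

For a suitable absolute $C_1$, these estimates reproduce the two assumed bounds. They therefore hold for all $m\le n$.

The difference in (3), after an integer translation, is a cubic polynomial. For complex $s\lesssim W/n$ it is thus $\lesssim W^3n^{-3}$, and its derivative is $\lesssim W^2n^{-2}$. Consequently

$$
\chi_N^{-1}\chi_{N+m}(s,r)-(s+\sigma_m,r)\lesssim W^3n^{-3}\qquad(m=q,n).
$$

Finally, $1/\sigma_q\lesssim n$ and $S_n/\sigma_q\lesssim n^2$. In the variables $(X,Y)$ all errors are $\lesssim W^4/n=W^{-3}$. The Jacobian of the chart is $\sigma_q^2/S_n$. ∎

### 2.3. Invariant circles

The maps $F$ and $G$ commute. Because their domain is long, this makes them exponentially close to an integrable pair.

**Lemma 2.** *Consider a curve $X=\xi(Y)$ over an interval in $|Y|\le1/100$, with $|\xi|,|\xi'|\le1/W$. Outside a set of length $O(e^{-cW})$, its points lie on KAM circles of exponent $5/4$.*

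*Proof.* We write $\eta=e^{-cW}$ and allow $c$ to decrease from line to line.

*Step 1: straightening $F$.* Use the area-preserving coordinates $\theta=X/(1+\alpha Y)$ and $I=Y+\alpha Y^2/2$. On $|\theta|\le5W$, $|I|\le0.08$, we have $|Y|\le0.1$. Up to errors $(O(W^{-1}),O(W^{-2}))$, the maps $F$ and $G$ are

$$
R(\theta,I)=(\theta+1,I)\quad\text{and}\quad(\theta+\Omega_0(I),I),\qquad \Omega_0=\frac{Y-b}{1+\alpha Y}.
$$

The derivative $\Omega_0'=(1+\alpha b)/(1+\alpha Y)^3$ has real part at least $0.4$ and modulus at most $10$.

In the variables $(\theta/W,I)$, the map $F$ is $O(1/W)$-close to the identity on a fixed polydisc. By (A2), it is $O(\eta)$-close to the time-one map of a Hamiltonian field. In the variables $(\theta,I)$ this field is $(1+O(W^{-1}),O(W^{-2}))$.

Take as new coordinates the flow time from $\theta=0$ and the Hamiltonian. This change preserves area and differs from the identity by $(O(|\theta|/W),O(1/W))$. Keeping the names $(\theta,I)$ and using Cauchy estimates, we obtain

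$$
F=R+O(\eta),\qquad G-\mathrm{id}=\bigl(\Omega_0(I)+O(W^{-1}),\,O(W^{-2})\bigr)
$$

on $|\theta|\le4W$, $|I|\le0.07$.

*Step 2: straightening $G$.* Put $U=G-\mathrm{id}$ and $\Delta U=U\circ R-U$. From $FG=GF$ we get $\Delta U=O(\eta)$ on $|\theta|\le3W$, $|I|\le0.06$. For $|\theta|\le W$ and $m\le W$, Newton's interpolation formula gives

$$
\partial_\theta U=\sum_{k=1}^m\frac{(-1)^{k-1}}k\Delta^kU+O(m!\,W^{-m}).
$$

The remainder is $m!$ times a divided difference of order $m+1$, which is bounded by Cauchy's formula on $|\theta|=3W$. The sum is $O(2^m\eta)$. Taking $m$ to be a small fixed multiple of $W$ gives $\partial_\theta U=O(\eta)$. Thus

$$
G=\bigl(\theta+\Omega(I),\,I+h(I)\bigr)+O(\eta), \tag{6}
$$

with holomorphic $\Omega=\Omega_0+O(W^{-1})$ and $h=O(W^{-2})$.

*Step 3: passing to an annulus.* We now work on the real domain. Multiply a generating function of the near-identity map $FR^{-1}$ by a cutoff in $\theta$. This gives an area-preserving $C^\infty$ map $\psi$ equal to the identity near $\theta=0$ and to $FR^{-1}$ near $\theta=1$. Extend it to $|\theta|\le10$ by $\psi R=F\psi$. It is $O(\eta)$-close to the identity in each fixed $C^k$ norm.

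After conjugation by $\psi$, we have $F=R$ exactly, and (6) holds in each fixed $C^k$ norm. Since $G$ commutes with $R$, it descends to $\mathbb T\times[-0.03,0.03]$.

*Step 4: exactness.* For a primitive $\zeta$ of the area form and an area-preserving map $H$, write $H^*\zeta-\zeta=dA_H$. Since $F$ and $G$ commute,

$$
\delta=A_F\circ G+A_G-A_G\circ F-A_F
$$

is constant. It does not depend on $\zeta$ or on additive constants. Taking $\zeta=I\,d\theta$ shows that $-\delta$ is the flux of $G$ on the annulus. By (6), this flux is $h(I)+O(\eta)=O(W^{-2})$.

Now compute the same constant in the $(x,y)$-plane, with $\zeta=y\,dx$. There $F$ and $G$ are words in $f$ and the two unit translations $T_1,T_2$. We have

$$
A_f=\tfrac12(y+g(x))^2+V(x),\qquad A_{T_1}=0,\qquad A_{T_2}=x.
$$

Extend each map to $\hat H(z,t)=(Hz,t+A_H(z))$. Direct substitution shows that the relations

$$
\hat T_1\hat T_2=\hat T_2\hat T_1,\qquad \hat f\hat T_1=\hat T_1\hat f,\qquad \hat f\hat T_2=\hat T_1\hat T_2\hat f
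$$

hold up to shifts of $t$ by elements of $\frac12\mathbb Z$. The commutator of $\hat F$ and $\hat G$ is therefore $\hat T_1^{\,i}\hat T_2^{\,k}$ up to such a shift. It acts trivially on an open set of the plane, so $i=k=0$. Hence the planar constant lies in $\frac12\mathbb Z$.

Up to sign, the planar constant is $\delta$ times the Jacobian in Lemma 1, so it is $O(W^{-2})$ and must vanish. Thus $G$ is exact, and $h=O(\eta)$ in each fixed $C^k$ norm.

*Step 5: closing the curves.* Apply (A1) to $G$ with $\gamma=e^{-cW}$, for a smaller $c$. In the present coordinates the given curve is a graph over $I$ with slope at most one. So all but a length $O(e^{-cW})$ of it lies on invariant circles of $G$ whose rotation numbers $\omega$ have exponent $5/4$.

Each such circle gives an immersed arc $\Gamma$ in $\mathbb T^2$ with

$$
f^q\Gamma(s)=\Gamma(s+1),\qquad f^n\Gamma(s)=\Gamma(s+\omega).
$$

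Extend $\Gamma$ to $\mathbb R$ by the first relation; the second then holds on $\mathbb R$ too. Computing $f^{qn}\Gamma$ in two ways shows that $\Gamma$ has the irrational period $n-q\omega$.

If $\Gamma(s)=\Gamma(s')$, then $\Gamma(s+k)=\Gamma(s'+k)$ for all integers $k$, and by density $s-s'$ is a period. So the image is an embedded circle. On it $f^q$ is conjugate to the rotation by a nonzero integer multiple of $1/(n-q\omega)$. This number has exponent $5/4$, since invertible Möbius maps with integer coefficients preserve Diophantine exponents.

Finally, $G$ is a twist map and the invariant circle is a graph. In the frame formed by its tangent and a vertical vector, with determinant one, $DG$ is a shear bounded below by a positive constant. Hence $DG^m$ is unbounded on the circle, and so are the derivatives of the iterates of $f$. ∎

*Proof of Theorem 1(a).* Let $B_N$ be the set of points that pass Stage I but lie on no KAM circle of exponent $5/4$. For $z_0\in B_N$, choose a coordinate direction making an angle of at least $\pi/4$ with the line of $u_N$. Take the segment in that direction centered at $z_N$, with half-length $|\sigma_q/S_n|/(200|u_N|)$.

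Along this segment $|Y|\le1/100$, and $Y$ covers an interval of length at least $1/200$ at almost constant speed. Also $X\lesssim1/n$ and $dX/dY\lesssim1/n$. By Lemma 2, the set $f^N(B_N)$ occupies a fraction $O(e^{-cW})$ of the segment.

On each horizontal or vertical circle, choose a subfamily of these segments that covers their centers with multiplicity at most two. Fubini's theorem and area preservation give

$$
\operatorname{area}(B_N)\le C\exp(-cN^{1/28})\le\exp(-N^{1/30}). \tag{7}
$$

∎

### 2.4. Identification of regular orbits

**Lemma 3.** *Let $z_0$ lie on a KAM circle with data $p,\omega$, and let $p_k/q_k$ be the convergents of $\omega$. Then $z_0$ passes Stage I for every sufficiently large $N$ such that some $pq_k$ lies in $[N^{1/4},N^{1/3}]$.*

*Proof.* Here implied constants depend on $z_0$ and $f$. Take the normal form chart $\Psi$ of (A3). Since $Df^m$ is unbounded on the circle, $\Omega'(0)\ne0$. Choose $e$ transversal to the circle, and write $\Psi^{-1}(z_0+te)=(\theta(t),I(t))$, so that $I(0)=0\ne I'(0)$.

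For $j=pm+i$ with $0\le i<p$, the polynomial $P_j$ is the cubic Taylor polynomial of

$$
s\mapsto f^i\Psi\bigl(\vartheta_m(s),I(s/N)\bigr),\qquad \vartheta_m(s)=\theta(s/N)+m\,\Omega(I(s/N)). \tag{8}
$$

For $N\le j\le2N$ and $|s|\le1$, the quantity $|\vartheta_m'|$ lies between two positive constants. The higher derivatives of $\vartheta_m$, as well as $I(s/N)$ and its derivatives, are $O(1/N)$. This proves (2).

Let $m$ correspond to $j=N$. Put $v=\vartheta_m'(0)$ and $\delta_k=q_k\omega-p_k$, and choose

$$
q=pq_{k-1},\quad n=pq_k,\quad \sigma_q=\delta_{k-1}/v,\quad\sigma_n=\delta_k/v.
$$

The numbers $\delta_{k-1},\delta_k$ have opposite signs, $|\delta_k|<|\delta_{k-1}|$, and $1/(2q_k)<|\delta_{k-1}|<1/q_k$. For $l\in\{k-1,k\}$ and $|s|\le1/n$,

$$
\vartheta_{m+q_l}(s)=\vartheta_m(s+\delta_l/v)+p_l+O(1/N).
$$

The distance in (3) is therefore $O(N^{-1}+n^{-4})=O(n^{-3})$, which proves (3).

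In the chart $f^i\Psi$ we have $u_N=(v,O(1/N))$ and $\nu_N=(O(1),1/v+O(1/N))$. The derivative of $f^{pl}$ is the shear of size $l\,\Omega'(0)$. Hence $S_{pl}=l\,\Omega'(0)/v^2+O(1)$ for $l\le N^{1/3}$. Since $q_{k-1}\to\infty$, this proves (4). ∎

### 2.5. Identification of resonance and weak chaos

*Proof of Theorem 1(b) and (c).* By (7) and the Borel–Cantelli lemma, almost every point that passes Stage I infinitely often lies on a KAM circle of exponent $5/4$. In particular, almost every non-regular point eventually fails the test.

By Lemma 3, every regular point passes infinitely often. So almost every regular point lies on a circle of exponent $5/4$, where $q_{k+1}=O(q_k^{5/4})$. Since $5/4<4/3$, the interval in Lemma 3 then contains some $pq_k$ for all large $N$. Thus Stage I is eventually correct almost everywhere.

Next consider a non-contractible KAM circle. On homology, $f$ acts by $(a_1,a_2)\mapsto(a_1+a_2,a_2)$, so the class of the circle is $(\pm1,0)$. It lifts to a closed curve $\tilde\Gamma$ on the cylinder. The map $f$ preserves $\oint y\,dx$. This forces $f^p\tilde\Gamma=\tilde\Gamma$, with no vertical translation, and it forces $f\tilde\Gamma$ to meet $\tilde\Gamma$. Both curves are minimal for $f^p$, so they coincide. By (A4), $\partial x_j/\partial y_0>0$ for all $j\ge1$.

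On a contractible KAM circle, the first component of $\Gamma'$ takes both signs. Differentiate (8) with $e=(0,1)$, now allowing $I'(0)=0$. The vector $Df^{pm}(z_0)e$ equals $\Gamma'(\theta(0)+m\omega)+o(1)$ times a scalar of eventually constant sign. Since the rotation is minimal, $\partial x_j/\partial y_0<0$ for some $j$. Thus Stage II is eventually correct on every regular orbit.

Finally, $\lambda_N=N^{-1}\log\|Df^N\|$ converges to $\lambda$ almost everywhere, which proves (b). By Egorov's theorem there is a sequence $\varepsilon_N\to0$ such that, almost everywhere, $|\lambda_N-\lambda|<\varepsilon_N$ for all large $N$. This proves (c). ∎

## 3. Classification across the parameter plane

Generalization to new parameters is tested in [7] on examples with $M\le10$. Here we locate the non-resonant class for all $M$. Let $A$ be its area, and put

$$
\kappa=KM^3,\qquad\Lambda=\log 2M,\qquad\ell=\log(1/K).
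$$

**Theorem 2.** *(a) If $KM^2>\pi/2$, then $A=0$. If $\kappa\ge C\Lambda$, every non-contractible invariant circle lies in a band*

$$
\Bigl|y-\frac pq\Bigr|\le\frac{C\Lambda}{qM},\qquad 1\le q\le\frac{2\pi}{KM^2}. \tag{9}
$$

*For all parameters, $A\le C\Lambda/\kappa$.*

*(b) If $K\le c$ and $KM^2\ell^3\le c$, then*

$$
A\ge1-C\ell^2\sqrt\kappa\qquad\text{and}\qquad A\ge c\min\Bigl\{1,\frac1{\kappa\ell^4}\Bigr\}.
$$

Thus the supremum of the values of $K$ with $A>0$ lies between $cM^{-2}\Lambda^{-3}$ and $\frac\pi2M^{-2}$. The golden mean satisfies $\|q\omega\|\ge1/(3q)$, so by (9) its circle can exist only for $K\le C\Lambda M^{-3}$.

### 3.1. Where non-resonant orbits cannot lie

*Proof of Theorem 2(a).* By (A4), a non-contractible invariant circle is a graph. The dynamics on it lifts to an increasing homeomorphism $T$ of $\mathbb R$, and its heights are the values of $v(x)=T(x)-x$. Along an orbit, $v_j=v(x_j)$ satisfies $v_j-v_{j-1}=g(x_j)$.

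Put $\mu(x)=\min\{M,1/\|x\|\}$ and $x_*=1/(2M)$. Summing geometric series gives

$$
|g|\le K\mu,\qquad|g'|\le2\pi KM\mu,\qquad g'(x_*)=-\pi K\Bigl(M+\frac1{\sin^{2}(\pi/2M)}\Bigr)\le-\frac{4KM^2}\pi .
$$

Take the orbit on the circle with $x_0=x_*$. Inequality (12) of the appendix, for a sequence supported at $0$, gives $2+g'(x_*)\ge0$. Hence $KM^2\le\pi/2$.

*Step 1: the velocity at $x_*$ is close to a rational.* Let $n=\lceil\pi/(KM^2)\rceil\le2\pi/(KM^2)$, and assume $\kappa\ge C_2\Lambda$ with $C_2$ large. Apply (12) to $\xi_j=\max\{0,1-|j|/n\}$. Its first term is $2/n\le2KM^2/\pi$, so

$$
\sum_{0<|j|<n}\mu(x_j)\ge M/\pi^2 .
$$

One time direction contributes at least $M/20$. We treat positive times. The other case is the same, because $|v_{-1}-v_0|\le KM\le2\pi/(nM)$.

Up to the first index at which the partial sum reaches $M/20$, we have $|x_j-x_*-jv_0|\le nKM/20\le1/M$. A shift by at most $2/M$ changes $\mu$ by at most a factor $3$. Therefore $\sum_{j=1}^n\mu(jv_0)\ge M/60$.

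Let $q\le n$ be the least minimizer of $\|qv_0\|$. The points $jv_0$, $0\le j\le n$, are $\|qv_0\|$-separated, so this sum is at most $2(1+\log n)/\|qv_0\|$. Hence there is a reduced fraction $p/q$ with

$$
|qv(x_*)-p|\le C_1\Lambda/M. \tag{10}
$$

*Step 2: the whole circle stays near $p/q$.* Put $d=B\Lambda/M$, with $B$ a large absolute constant. Choose $C_2$ after $B$, so that $qd\le1/10$. Suppose that $|qv-p|$ exceeds $d$ somewhere. By (10) and continuity, there is an orbit $(x_j)$ on the circle with $qv_0-p=\pm d$. By symmetry we take the plus sign.

Let $m_0=q(\lceil4/(qd)\rceil+4)$. We claim that $|v_j-v_0|\le d/(8q)$ for $j\le m_0$. Assume this for $j<m$. Within each residue class modulo $q$, the points $x_j$ with $j\le m$ advance modulo one by steps between $d/2$ and $2d$. They remain in an arc of length $9/q$ starting at $x_0+jp/q$.

The starting points of these $q$ arcs are equally spaced. So any arc of length $d$ contains at most $C$ of the points $x_j$, and

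$$
\sum_{j\le m}\mu(x_j)\le C(M+\Lambda/d)\le CM .
$$

It follows that $|v_m-v_0|\le CKM\le C/(qM)\le d/(8q)$ for large $B$. This proves the claim.

The intervals $[x_j,x_{j+q}-p]$ with $j<m_0-4q$ cover the circle, so one of them contains a lift of $x_*$. By monotonicity, $T^ix_*\in[x_{j+i},x_{j+i+q}-p]$ for $0\le i\le2q$. These points are within $2d$ of the $x_{j+i}$. The same count therefore shows that their velocities stay within $d/(8q)$ of $v(x_*)$. On the other hand,

$$
T^{2q}x_*-x_*-2p\ge x_{j+2q}-x_{j+q}-p\ge d/2 .
$$

Thus $qv(x_*)-p\ge d/8$, which contradicts (10) when $B>8C_1$. This proves (9).

The bands have total area at most $\sum_{q\le n}q\cdot2d/q=2nd\le C\Lambda/\kappa$. For $\kappa<C_2\Lambda$ the area bound is trivial. ∎

### 3.2. Where non-resonant orbits survive

*Proof of Theorem 2(b).* Let $D=\lceil C_0\ell M\rceil$, with $C_0$ fixed below. The constant $c$ is chosen last, so that $D\le1/K$. Call $a_0\in\mathbb T$ *admissible* if there is a reduced fraction $p/q$ with $q\le2D$ such that $\sigma=|a_0-p/q|$ satisfies

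$$
C_3\sqrt{K\ell/q}\le\sigma\le\frac1{2qD}. \tag{11}
$$

Here $C_3$ is a large constant. In particular $\sigma\ge K$.

*Step 1: an almost invariant graph.* Let $a$ be complex with $|a-a_0|\le\sigma/4$, and let $0<|k|\le D$. Then $|\operatorname{Im}ka|\le1/8$ and

$$
\operatorname{dist}(ka,\mathbb Z)\ge\tfrac34|k|\sigma;\qquad \operatorname{dist}(ka,\mathbb Z)\ge\tfrac38\|kp/q\|\ \text{ if }q\nmid k .
$$

Use the algebra norm $|u|_*=\sum_k|\hat u_k|e^{|k|/M}$. Let $\Pi$ be the projection on the modes $0<|k|\le D$. Define $\mathcal Lu=\varphi'$, where $\varphi-\varphi(\cdot-a)=\Pi u$. The bounds above show that $\mathcal L$ has norm at most $C/\sigma$, and that

$$
|\mathcal L\,V(\cdot-a)|_*+|g|_*\le CK\Bigl((M+q)\log2q+\frac{\Lambda}{q\sigma}\Bigr)\le\frac{CK\ell}{q\sigma}\le\frac{C\sigma}{C_3^2}.
$$

For $w=\Pi w$ with $|w|_*\le\epsilon\sigma$, put

$$
\mathcal N(w)=\frac{w^2}2+\sum_{m\ge1}\frac{(-w)^m}{m!}\,(w+g)^{(m-1)}(\cdot-a).
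$$

Choose $\epsilon$ small and then $C_3$ large. Each derivative costs at most $2\pi D$, and $D\sigma\le1/2$. So on this ball $|\mathcal N|_*\le C\epsilon^2\sigma^2$, and $\mathcal N$ has Lipschitz constant at most $C\epsilon\sigma$. Hence

$$
w\mapsto\mathcal L\bigl(V(\cdot-a)+\mathcal N(w)\bigr)
$$

is a contraction of the ball. Its fixed point $w=\varphi'$, with $\varphi$ of zero mean, is holomorphic in $a$ and real for real $a$.

Write $x=X-a-w(X)$. Taylor's formula gives

$$
E(X,a):=\varphi(X)-(\varphi+V)(x)-\tfrac12w(X)^2=-(1-\Pi)\mathcal N(w).
$$

The mean $\bar E(a)$ is $O(\epsilon^2\sigma^2)$. All other modes of $E$ exceed $D$ in modulus, so $|E-\bar E|\le e^{-D/(2M)}\le K^{C_0/2}$ on $|\operatorname{Im}X|\le1/(4\pi M)$.

*Step 2: action-angle coordinates.* Differentiation gives

$$
\begin{aligned}
\partial_XE&=(1-w'(X))\bigl(w(X)-w(x)-g(x)\bigr),\\
\partial_aE&=\varphi_a(X)-\varphi_a(x)+(w+g)(x)\bigl(1+w_a(X)\bigr)-w(X)w_a(X).
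\end{aligned}
$$

For $|a-a_0|\le\sigma/8$ we have $|w'|,|w_a|\le C\epsilon$. So $y=a+w(x)$ and $\theta=x+\varphi_a(x)$ define exact area-preserving coordinates $(\theta,a)$.

Up to errors controlled by $E-\bar E$, the first identity says that $f$ sends $(x,a+w(x))$ to $(X,a+w(X))$. The second then says that $\varphi_a(X)-\varphi_a(x)+w(X)=\bar E'(a)$. Thus, in the new coordinates, $f$ is close to

$$
(\theta+\Omega(a),a),\qquad\Omega=a+\bar E'(a),\qquad|\Omega'-1|\le C\epsilon^2 .
$$

Since $M,\sigma^{-1}\le1/K$, Cauchy estimates bound the error in $C^{k_0}$ by $CK^{C_0/2-C}$. Here $k_0$ is the integer of (A1), and $C$ is independent of $C_0$. Fix $C_0$ so that this error is at most $K^{3k_0}$.

*Step 3: counting area.* Divide $\mathbb T$ into intervals with lengths between $K^2$ and $2K^2$. Apply (A1), with $\varrho=K^2$ and $\gamma=K^3$, to each interval $J$ that contains an admissible point. We obtain non-contractible circles of total area at least $(1-CK)|J|$. They are KAM circles, by the twist argument at the end of Lemma 2.

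The mean heights $\oint y\,dx$ of these circles lie in $J$. Circles from different intervals are thus distinct, and they are disjoint because they are minimal. If $\mathcal A$ is the admissible set, it follows that $A\ge(1-CK)|\mathcal A|$.

By Dirichlet's theorem, every $a_0$ satisfies the upper bound in (11) for some $q\le2D$. Therefore

$$
1-|\mathcal A|\le\sum_{q\le2D}2qC_3\sqrt{K\ell/q}\le C\sqrt{K\ell}\,D^{3/2}\le C\ell^2\sqrt\kappa .
$$

This proves the first inequality.

For the second, put $Q=\min\{D,(16C_3^2K\ell D^2)^{-1}\}$. The hypothesis gives $Q\ge1$. For $q\le Q$, all points with $1/(4qD)\le\sigma<1/(2qD)$ are admissible. These sets are disjoint for distinct reduced fractions, because $q\le D$. With $\phi$ denoting Euler's function,

$$
|\mathcal A|\ge\sum_{q\le Q}\frac{\phi(q)}{2qD}\ge\frac{cQ}D\ge c\min\Bigl\{1,\frac1{\kappa\ell^4}\Bigr\}.
$$

∎

## 4. Conclusion

The four orbit types of the GKR system can be identified with an error that tends to zero at every parameter pair. The label "regular" comes with a stretched-exponential guarantee that is uniform over a growing range of parameters. The non-resonant class has two thresholds, near $M^{-3}$ and $M^{-2}$. Between them it is rare, and (9) shows where a training set must be sampled in order to contain it.

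The results have the following limits.

- They are asymptotic and assume exact arithmetic. We have not computed $N_0$ or run experiments, and we make no claim for segments of 900 points.
- Algorithm 1 uses the map, as the labeling stage of [7] does.
- We prove no uniform rate for the regular orbits that have not yet been recognized, or for Stages II and III. For $\lambda_0=0$, the sequence $\varepsilon_N$ is not explicit.
- Orbits on invariant curves that are not KAM circles, such as critical or twistless curves, are not counted as regular. We do not decide whether they have positive area.

## Appendix A. Quoted results

**(A1) KAM theorem** (a weakened form of [21], in the version for maps [22]). There are an integer $k_0$ and constants $c,C$ with the following property. Let $J$ be an interval, and let $0<\varrho\le|J|\le1$ and $0<\gamma\le c\varrho$. Let $\Omega$ be real on $J$ and holomorphic on its $\varrho$-neighborhood, with $\operatorname{Re}\Omega'\ge1/20$ and $|\Omega'|\le20$. Let $G:\mathbb T\times J\to\mathbb T\times\mathbb R$ be $C^\infty$, exact area-preserving, and within $\gamma^{k_0}$ of $(\theta+\Omega(I),I)$ in $C^{k_0}$.

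Consider the $\omega\in\Omega(J)$ that are at distance at least $C\gamma$ from the endpoints and satisfy $\|k\omega\|\ge\gamma k^{-5/4}$ for all $k\ge1$. For these there are $C^\infty$ circles $\Phi(\cdot,\omega)$ with $G\Phi(\theta,\omega)=\Phi(\theta+\omega,\omega)$. The difference $\Phi-(\theta,\Omega^{-1}(\omega))$ has supremum and Lipschitz constant at most $C\gamma$.

The omitted frequencies have length $O(\gamma)$. So the circles miss an area $O(\gamma)$ of the annulus, and a length $O(\gamma)$ of any curve $\theta=\xi(I)$ with $|\xi'|\le1$.

**(A2) Interpolation by a flow** [23, 24]. Let $F$ be holomorphic, real on real points, area-preserving and $\epsilon$-close to the identity on a fixed polydisc, with $\epsilon$ small. On any fixed smaller polydisc there is a real-analytic Hamiltonian field equal to $F-\mathrm{id}+O(\epsilon^2)$ whose time-one map is $O(e^{-c/\epsilon})$-close to $F$.

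**(A3) Birkhoff normal form** (see [25]). Suppose a $C^\infty$ area-preserving map acts on an embedded $C^\infty$ circle $\Gamma$ as the rotation by a Diophantine $\omega$. Then there is an area-preserving $C^\infty$ chart $\Psi$, with $\Psi(\theta,0)=\Gamma(\theta)$, in which the map is $(\theta+\Omega(I),I)+O(I^4)$ and $\Omega(0)=\omega$.

**(A4) Invariant graphs** (Birkhoff and Mather; see [26]). A non-contractible invariant circle of (1) on the cylinder is a Lipschitz graph, and its orbits minimize the action. In particular, they satisfy $\partial x_j/\partial y_0>0$ for all $j\ge1$, and

$$
\sum_j(\xi_{j+1}-\xi_j)^2+\sum_jg'(x_j)\,\xi_j^2\ge0 \tag{12}
$$

for every finitely supported real sequence $\xi$.
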